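\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\half}{\mathbb{H}^-}
\newcommand{\halfbar}{\overline{\mathbb{H}}{}^-}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Boundaries of Exponential Hyperbolic Components\\ by Rescaling\\[1.5ex]
\large Bords des composantes hyperboliques exponentielles\\ par changement d'échelle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short analytic proof of Schleicher's theorem on the family $e^z+\kappa$: the logarithm of the multiplier maps the closure of each hyperbolic component homeomorphically onto a closed half plane, so the boundary of the component is connected. We use no dynamic or parameter rays and no symbolic dynamics. Instead we show that, after a linear change of scale, the family near infinity in a hyperbolic component converges to the exponential family itself.

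\medskip\noindent{\bf Résumé.}
Nous donnons une preuve analytique courte du théorème de Schleicher sur la famille $e^z+\kappa$~: le logarithme du multiplicateur identifie l'adhérence de toute composante hyperbolique à un demi-plan fermé. Un changement d'échelle remplace les rayons et la dynamique symbolique.
\end{abstract}

\section*{Version française abrégée}

Soit $W$ une composante hyperbolique de période $n$. Il s'agit surtout de voir qu'une partie connexe de $W$ sur laquelle le multiplicateur reste proche d'une valeur $\nu\neq0$ a un petit diamètre euclidien, même si elle est loin de l'origine.

Posons $f_\kappa(z)=e^{z+\kappa}$. Un lemme de distorsion borne $(f_\kappa^{\circ n})'(0)$ sur $W$. Le long d'une suite convenable de paramètres, soit $p\geq1$ le premier temps où la dérivée en $0$ reste bornée. On agrandit alors le plan dynamique et le plan des paramètres par le facteur $(f_\kappa^{\circ(p-1)})'(0)$, et le $p$-ième itéré converge vers $u\mapsto\lambda e^{t+u}$. Si nos parties connexes ne devenaient pas petites, cette famille limite aurait un cycle de période et de multiplicateur donnés pour un ensemble non dénombrable de valeurs de $t$, ce qui est impossible.

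\section{Introduction}

Let $E_\kappa(z)=e^z+\kappa$ for $\kappa\in\C$. The parameters for which $E_\kappa$ has an attracting orbit of period $n$ form an open set, whose connected components are the \emph{hyperbolic components of period $n$}. We take two classical facts from Eremenko and Lyubich \cite[Theorems 12 and 5]{EL2}, and nothing else from holomorphic dynamics.
\begin{description}
\item[(A)] On each hyperbolic component $W$, the multiplier $\mu\colon W\to\disk\setminus\{0\}$ is a universal covering. Thus $\mu=\exp\circ\,\Phi_W$ for a conformal isomorphism $\Phi_W$ from $W$ onto the left half plane $\half$.
\item[(B)] Each $E_\kappa$ has at most one non-repelling periodic orbit.
\end{description}
Our aim is a new proof of the following result, in which closures and boundaries are taken in $\C$.

\begin{theorem}[Schleicher]\label{ThmMain}
For each hyperbolic component $W$, the map $\Phi_W$ extends to a homeomorphism of pairs $(\ovl W,W)\to(\halfbar,\half)$. In particular, $\partial W$ is connected.
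\end{theorem}

Passing to one-point compactifications gives the same statement for closures in the Riemann sphere.

The theorem answers a question raised in the 1980s by Baker and Rippon \cite{BR} and by Eremenko and Lyubich \cite{EL1}. The difficulty is that $\Phi_W^{-1}$ might tend to $\infty$ at a finite boundary point of $\half$. Schleicher \cite{S1,S2} ruled this out by means of parameter rays and their landing properties, kneading sequences, and the classification of hyperbolic components. Rempe and Schleicher \cite{RS2} removed the need for landing properties. They derive the theorem from their Squeezing Lemma, which rests on dynamic rays, the same classification, and the theory of wakes in \cite{RS1}. These are the only earlier proofs we know of.

We replace all of this structure by one limit computation. It is convenient to move the singular value to $0$ and work with
\[
f_\kappa(z):=E_\kappa(z+\kappa)-\kappa=e^{z+\kappa},
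\qquad D_j(\kappa):=(f_\kappa^{\circ j})'(0).
\]
Note that $D_0=1$ and that no $D_j$ has a zero.

\begin{theorem}\label{ThmRescaling}
Let $n\geq1$, and let $(\kappa_k)$ be a sequence for which $D_n(\kappa_k)$ is bounded. After passing to a subsequence, there are $p\in\{1,\dots,n\}$ and $\lambda\in\C$ such that the numbers $\eps_k:=1/D_{p-1}(\kappa_k)$ satisfy $|\eps_k|\leq1$, and
\begin{equation}\label{EqLimit}
g_{k,t}(u):=\eps_k^{-1}f^{\circ p}_{\kappa_k+\eps_kt}(\eps_ku)\longrightarrow\lambda e^{t+u},
\qquad
\eps_kD_{p-1}(\kappa_k+\eps_kt)\longrightarrow1
\end{equation}
as $k\to\infty$, locally uniformly for $(t,u)\in\C^2$.
\end{theorem}

Section~\ref{SecOrbits} reduces Theorem~\ref{ThmMain} to a statement about diameters. Section~\ref{SecRescaling} proves Theorem~\ref{ThmRescaling} and deduces that statement from it.

Several ingredients have a history. Lemma~\ref{LemCountable} and the compactness argument in Lemma~\ref{LemExtension} are essentially in \cite[Section~2]{RS2}. Lemma~\ref{LemBase} is the familiar cycle lemma of combinatorics, written multiplicatively. Comparing the derivative after a close return with the derivative along the singular orbit, as in Lemma~\ref{LemDistortion}, is standard in one-dimensional dynamics; see for instance \cite{BC}. Epstein \cite{E} used limits of rescaled iterates to control hyperbolic components of quadratic rational maps near infinity, and Kiwi \cite{K} developed a general theory of such limits. Rescaling variable and parameter together is the method of McMullen \cite{M}. A renormalization theory for asymptotic values of maps with poles was given recently by Astorg, Benini and Fagella \cite{ABF}.

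\section{Non-Repelling Orbits}\label{SecOrbits}

Given $\kappa$ and a point $z_0$, we write $z_j=f_\kappa^{\circ j}(z_0)$. Since $f_\kappa'=f_\kappa$, the chain rule reads
\[
(f_\kappa^{\circ j})'(z_0)=z_1z_2\cdots z_j ,
\]
where an empty product is $1$.

\begin{lemma}\label{LemBase}
Every non-repelling periodic orbit of $f_\kappa$ contains a point $z_0$ such that $|z_0z_1\cdots z_j|\leq1$ for all $j\geq0$.
\end{lemma}

We call such a point a \emph{base point} of the orbit. It lies in $\ovl\disk$.

\begin{proof}
Let $w_0\mapsto w_1\mapsto\cdots$ run through the orbit, let $n$ be its period, and set $P_l=|w_0\cdots w_{l-1}|>0$ for $l\geq0$. Since $P_{l+n}\leq P_l$, there is an $l$ for which $P_l$ is largest. For $z_0=w_l$ we get $|z_0\cdots z_j|=P_{l+j+1}/P_l\leq1$.
\end{proof}

\begin{lemma}\label{LemCountable}
Let $n\geq1$ and $0<|\nu|\leq1$. Then the set $Z(n,\nu)$ of parameters $\kappa$ for which $f_\kappa^{\circ n}$ has a fixed point with multiplier $\nu$ is at most countable.
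\end{lemma}

\begin{proof}
The set $Z=Z(n,\nu)$ is the projection of the analytic set
\[
X=\{(\kappa,z)\in\C^2\colon f_\kappa^{\circ n}(z)=z,\ (f_\kappa^{\circ n})'(z)=\nu\}.
\]
Suppose that $Z$ accumulates at $\kappa_*\in\C$. Base points lie in $\ovl\disk$, so $X$ has a non-isolated point $(\kappa_*,z_*)$. Hence $X$ contains a non-constant holomorphic disk through this point. The coordinate $\kappa$ is not constant on the disk, because the fixed points of $f_{\kappa_*}^{\circ n}$ are isolated. By the open mapping theorem, $Z$ contains a neighborhood of $\kappa_*$.

The accumulation points of $Z$ therefore form an open and closed subset of $\C$ which is contained in $Z$, and it remains to see that $Z\neq\C$. Choose $\kappa$ with $|e^{\kappa+1}|<|\nu|$. Then $f_\kappa$ maps $\ovl\disk$ into $\{|z|<|\nu|\}$. By Lemma~\ref{LemBase}, any non-repelling orbit lies in this disk, so $|z_1\cdots z_n|<|\nu|$ along it. Thus $\kappa\notin Z$.
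\end{proof}

\begin{lemma}\label{LemExtension}
For each hyperbolic component $W$, the map $\Phi_W$ has a continuous extension $\ovl W\to\halfbar$.
\end{lemma}

\begin{proof}
Let $n$ be the period of $W$, and let $N$ be the set of $\kappa$ for which $f_\kappa^{\circ n}$ has a non-repelling fixed point $z_0$. For $\kappa\in N$, put
\[
\sigma(\kappa)=n\kappa+z_0+z_1+\dots+z_{n-1}.
\]
By (B), this does not depend on the choice of $z_0$. If $\kappa_k\in N$ and $\kappa_k\to\kappa\in\C$, then every subsequence has a further subsequence along which base points converge, and the limit is a non-repelling fixed point of $f_\kappa^{\circ n}$. So $N$ is closed and $\sigma$ is continuous on $N\supset\ovl W$.

On $W$ we have $e^\sigma=z_1\cdots z_n=\mu$. Hence $\Phi_W-\sigma$ is continuous with values in $2\pi i\Z$, and so it is constant on $W$. Adding this constant to $\sigma$ gives the extension.
\end{proof}

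To extend the inverse of $\Phi_W$, we need the following statement. Diameters are Euclidean, and the sets are not assumed to be bounded.

\begin{proposition}\label{PropShrinking}
Let $n\geq1$, $0<|\nu|\leq1$ and $\eta_k\to0$. Let $A_k\subset\C$ be non-empty connected sets such that for each $\kappa\in A_k$, the map $f_\kappa^{\circ n}$ has a non-repelling fixed point whose multiplier is within $\eta_k$ of $\nu$. Then $\diam A_k\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{ThmMain}, assuming Proposition~\ref{PropShrinking}]
Let $\Psi=\Phi_W^{-1}\colon\half\to W$, and fix $\zeta_0\in i\R$. The proposition applies, with $\nu=e^{\zeta_0}$, to the connected sets
\[
A_k=\Psi\bigl(\{\zeta\in\half\colon|\zeta-\zeta_0|<1/k\}\bigr).
\]
By Cauchy's criterion, $\Psi$ has a finite limit at $\zeta_0$. As $\zeta_0$ was arbitrary, $\Psi$ extends to a continuous map $\halfbar\to\ovl W$. This map and the extension from Lemma~\ref{LemExtension} are inverse to each other on the dense subsets $\half$ and $W$, hence everywhere. In particular, $\partial W=\Psi(i\R)$ is connected.
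\end{proof}

\section{Rescaling of Exponential Maps}\label{SecRescaling}

We begin with a comparison between a given orbit and the singular orbit. What matters is that the constant is independent of $\kappa$.

\begin{lemma}\label{LemDistortion}
For $m\geq1$ and $M>0$ there is a constant $C=C(m,M)$ with the following property. If $\kappa\in\C$ and an orbit of $f_\kappa$ satisfies $|z_0z_1\cdots z_j|\leq M$ for $0\leq j<m$, then
\[
|D_j(\kappa)|\leq C\,|z_1\cdots z_j|\qquad\text{for }0\leq j\leq m.
\]
\end{lemma}

\begin{proof}
Set $C_0=1$ and $C_{j+1}=C_je^{MC_j}$. We show by induction on $j\leq m$ that $|(f_\kappa^{\circ j})'|\leq C_j|z_1\cdots z_j|$ on the whole segment $[0,z_0]$. This is clear for $j=0$. If it holds for some $j<m$, then integration gives $|f_\kappa^{\circ j}(z)-z_j|\leq MC_j$ for $z\in[0,z_0]$. Therefore
\[
|f_\kappa^{\circ(j+1)}(z)|=|z_{j+1}|\,\bigl|\exp\bigl(f_\kappa^{\circ j}(z)-z_j\bigr)\bigr|\leq e^{MC_j}|z_{j+1}|.
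\]
Since $(f_\kappa^{\circ(j+1)})'=f_\kappa^{\circ(j+1)}\cdot(f_\kappa^{\circ j})'$, the bound holds for $j+1$. Now take $z=0$ and $C=C_m$.
\end{proof}

In particular, if $z_0$ is a base point of a non-repelling orbit of $f_\kappa$ whose period divides $n$, then
\begin{equation}\label{EqBase}
|D_n(\kappa)|\leq C(n,1)
\qquad\text{and}\qquad
|z_0D_j(\kappa)|\leq C(n,1)\quad\text{for }0\leq j<n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmRescaling}]
We suppress the index $k$ and write $a_j=f_{\kappa_k}^{\circ j}(0)$ and $d_j=D_j(\kappa_k)=a_1\cdots a_j$. All limits are taken as $k\to\infty$. Pass to a subsequence along which all quotients $d_j/d_l$ with $0\leq j,l\leq n$ converge in $\C\cup\{\infty\}$; these include $d_j=d_j/d_0$. Let $p\geq1$ be the least index for which $\lambda:=\lim d_p$ is finite. Then $p\leq n$, and
\begin{equation}\label{EqLarge}
d_j\to\infty\qquad\text{for }1\leq j\leq p-1.
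\end{equation}
So $\eps=1/d_{p-1}$ either equals $1$ or tends to $0$, and we may assume $|\eps|\leq1$.

\medskip
{\bf(1)} We first show that $d_{p-1}$ dominates its predecessors:
\begin{equation}\label{EqDominant}
\eps d_j\to0\qquad\text{for }0\leq j<p-1.
\end{equation}
Let $q\in\{0,\dots,p-1\}$ be the least index such that $d_j/d_q$ has a finite limit for every $j\leq p-1$. Such indices exist: any index which realizes $\max_{j\leq p-1}|d_j|$ for infinitely many $k$ will do. By minimality, $d_j/d_q\to0$ for $j<q$. So it suffices to prove that $q=p-1$.

Suppose instead that $m:=p-1-q\geq1$, and consider the orbit of $z_0=a_{q+1}$. For $0\leq j<m$, the products $z_0\cdots z_j=d_{q+1+j}/d_q$ are bounded independently of $k$. Lemma~\ref{LemDistortion} gives a constant $C$ such that
\[
|d_m|\leq C\,|z_1\cdots z_m|=C\,|d_p/d_{q+1}|
\]
for all $k$. Both $m$ and $q+1$ lie in $\{1,\dots,p-1\}$. By \eqref{EqLarge}, the left side tends to $\infty$ and the right side tends to $0$. This contradiction proves \eqref{EqDominant}.

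\medskip
{\bf(2)} Now let $(t,u)$ range over a compact set; the terms $o(1)$ below are uniform on it. Put
\[
x_j=f_{\kappa_k+\eps t}^{\circ j}(\eps u)-a_j+\eps t .
\]
Then $f_{\kappa_k+\eps t}^{\circ(j+1)}(\eps u)=a_{j+1}e^{x_j}$, so that
\[
x_0=\eps(t+u),\qquad x_{j+1}=a_{j+1}(e^{x_j}-1)+\eps t .
\]
We claim that
\[
x_j=\eps d_j\,\bigl(t+u+o(1)\bigr)\qquad\text{for }0\leq j\leq p-1.
\]
This is clear for $j=0$. If it holds for some $j<p-1$, then $x_j\to0$ by \eqref{EqDominant}, and hence
\[
x_{j+1}=a_{j+1}x_j\bigl(1+o(1)\bigr)+\eps t
=\eps d_{j+1}\bigl(t+u+o(1)+t/d_{j+1}\bigr).
\]
Since $t/d_{j+1}\to0$ by \eqref{EqLarge}, the claim follows.

In particular, $x_{p-1}\to t+u$ locally uniformly. Therefore
\[
g_{k,t}(u)=\eps^{-1}a_pe^{x_{p-1}}=d_pe^{x_{p-1}}\longrightarrow\lambda e^{t+u}.
\]
Moreover, $x_{p-1}$ is holomorphic in $(t,u)$, so $\partial x_{p-1}/\partial u\to1$ locally uniformly. At $u=0$, this is the second limit in \eqref{EqLimit}.
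\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropShrinking}]
If the conclusion fails, we may assume that $\diam A_k>2\delta$ for all $k$ and some $\delta>0$. Choose $\kappa_k\in A_k$. By \eqref{EqBase}, $D_n(\kappa_k)$ is bounded, so Theorem~\ref{ThmRescaling} provides a subsequence together with $p$, $\lambda$ and $\eps_k$. These remain fixed from now on.

Let $r\in(0,\delta)$. The connected set $A_k$ contains $\kappa_k$ as well as a point at distance greater than $\delta$ from $\kappa_k$. Since $|\eps_k|\leq1$, it contains a parameter
\[
\kappa_k'=\kappa_k+\eps_kt_k\qquad\text{with }|t_k|=r.
\]
By hypothesis, $f_{\kappa_k'}^{\circ n}$ has a non-repelling fixed point with multiplier $\nu_k$, where $\nu_k\to\nu$. We may take it to be a base point, and we write it as $\eps_ku_k$. Then \eqref{EqBase} gives
\[
|u_k|\cdot|\eps_kD_{p-1}(\kappa_k')|\leq C(n,1).
\]
The second factor tends to $1$ by \eqref{EqLimit}, so $(u_k)$ is bounded. Let $(t,u)$ be a limit point of the sequence $(t_k,u_k)$; then $|t|=r$.

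The map $g_{k,t_k}^{\circ n}$ is conjugate to $f_{\kappa_k'}^{\circ pn}$ under multiplication by $\eps_k$, so it fixes $u_k$ with multiplier $\nu_k^p$. By \eqref{EqLimit}, the $n$-th iterate of $w\mapsto\lambda e^{t+w}$ fixes $u$ with multiplier $\nu^p$. Since $\nu\neq0$, this forces $\lambda\neq0$. Fix a logarithm $c$ of $\lambda$, the same for all $r$. The limit map is then $f_{c+t}$, and so $c+t\in Z(n,\nu^p)$.

We have shown that $Z(n,\nu^p)$ meets the circle of radius $r$ about $c$ for every $r\in(0,\delta)$. This contradicts Lemma~\ref{LemCountable}.
\end{proof}

The proof of Theorem~\ref{ThmMain} is now complete.

\medskip
The sets $A_k$ in Proposition~\ref{PropShrinking} need not lie in the same component, and this gives a uniform version of the theorem: \emph{on the strip $-1\leq\operatorname{Re}\zeta\leq0$, the maps $\Phi_W^{-1}$ for all components $W$ of a given period have a common modulus of continuity.} Otherwise there would be components $W_k$ of that period and segments $I_k$ in the interior of the strip, with lengths tending to $0$, such that the diameters of $A_k=\Phi_{W_k}^{-1}(I_k)$ stay away from $0$. Along a subsequence, $\exp(I_k)$ would converge to a point $\nu$ with $1/e\leq|\nu|\leq1$, contrary to the proposition.

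The Squeezing Lemma of \cite{RS2} also applies to curves of parameters without a non-repelling orbit, and so it gives information about non-hyperbolic components. Our argument needs such an orbit of bounded period, and it does not recover those results.

\end{document}
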